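\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\sc Proof of #1.}\ }
\newcommand{\QED}{\hfill$\square$\par\vskip 10pt}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\lb}{\overline\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eqlaw}{\stackrel{d}{=}}

\begin{document}

\begin{center}
{\LARGE\bf Exact tails and regularity of the\\[4pt]
limit distributions of $m$-ary search trees}\footnote{
{\it Mathematics Subject Classification.} Primary: 60C05. Secondary: 60J80, 60F10, 34C25.

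{\it Key words and phrases.} Search tree. Smoothing equation. Exponential moments. Analytic density. Sharp large deviations. Limit cycle.}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\noindent{\bf Abstract.}
For $m\geq27$, the fluctuations of the $m$-ary search tree are governed by a complex random variable $Z$, and those of its continuous-time version by a complex random variable $W$. Chauvin, Liu and Pouyanne proved that $W$ has a density with full support and some exponential moments. For every $m\geq 27$, we determine the domain of the Laplace transform of $W$, the exact decay rate of its Fourier transform, and asymptotic equivalents of its density at the origin and at infinity. This density is positive and real-analytic away from the origin. At infinity it has order $|z|^{-1/2}e^{-\kappa(z)}$, where $\kappa$ is the support function of a smooth convex body. The density of $Z$ is positive and entire, and we find its asymptotic equivalent as well. Both equivalents at infinity contain an oscillating factor, which comes from a limit cycle attached to the equation $y^{(m-1)}=y^m$.

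\tableofcontents

\section{Introduction}

Let $X_N$ be the composition vector of a random $m$-ary search tree with $N$ keys. Let $\lambda=\sigma+i\tau$, $\tau>0$, be the nonreal root with largest real part of the polynomial
\begin{equation}\label{poly}
\prod_{k=1}^{m-1}(z+k)-m!.
\end{equation}
Throughout the paper $m\geq27$, which is the range where $\frac12<\sigma<1$. In this range the fluctuations of $X_N$ are not Gaussian. By \cite{CP}, there are deterministic vectors $v_1,v_2$ and a complex random variable $Z$ such that
$$
X_N=Nv_1+2\Re(N^\lambda Zv_2)+o(N^\sigma)\quad\text{a.s.}
$$
The tree can be embedded in a continuous-time multitype branching process started from one particle of the first type. At time $t$, the corresponding second-order term is $2\Re(e^{\lambda t}Wv_2)$. We normalize $v_2$ so that $\E W=1$. The variables $W$ and $Z$ are those called $W_1$ and $W^{DT}$ in \cite{CLP}. We identify $\C$ with $\R^2$, write $\ip tz=\Re(\bar tz)$, and set
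$$
\alpha=\frac1\sigma\in(1,2),\qquad \beta=\frac1{1-\sigma}>2 .
$$

Chauvin, Liu and Pouyanne \cite{CLP} proved that $W$ has a square-integrable density whose support is $\C$, that its Fourier transform is $O(|u|^{-a})$ for every $a<\alpha$, and that $\E e^{\varepsilon|W|}<\infty$ for some $\varepsilon>0$. In \cite{CLP2} they obtained a density, full support and an exponential moment for $Z$. The general theorem of Leckey \cite{Le} makes the density of $Z$ a Schwartz function; as he points out, his method does not reach continuous-time limits. More general complex smoothing equations are studied by Meiners and Mentemeier \cite{MM}, who describe their solutions, and by Damek and Mentemeier \cite{DM} and Mailler \cite{Ma}, who prove absolute continuity.

Sharper results are available for two-colour models, where the exponent is real and the underlying differential equation can be integrated. Chauvin, Pouyanne and Sahnoun \cite{CPS} show that the continuous-time limit density of a large two-colour urn is unbounded at the origin. Gu\'erin, Laulin, Raschel and Simon \cite{GLRS} find the exact tails of the limit of the elephant random walk. To our knowledge, even the logarithmic order of the tails of $W$ and $Z$ had not been determined.

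\medskip
Our first result says which exponential moments are finite. The notation $a\asymp b$ means that $a/b$ lies between two positive constants depending only on $m$.

\begin{Th}\label{main1}
There is a convex function $\Lambda:\C\to\R_+$, of class $C^\infty$ with positive definite Hessian $\Lambda''$ on $\C\setminus\{0\}$, such that for all $t\in\C$ and $c>0$,
$$
\Lambda(c^{\lb}t)=c\Lambda(t),\qquad \Lambda(t)\asymp|t|^\alpha,\qquad \E e^{\ip tZ}\asymp e^{\Lambda(t)}.
$$
One has $\E e^{\ip tW}<\infty$ if and only if $\Lambda(t)<1$, and in that case
\begin{equation}\label{lapW}
\frac{2/m}{1-\Lambda(t)}\leq\E e^{\ip tW}\leq\frac{e}{1-\Lambda(t)}.
\end{equation}
\end{Th}

Thus $K=\{\Lambda\leq1\}$ is a convex body, containing $0$ in its interior, whose boundary is smooth and positively curved. Define
$$
\kappa(z)=\max_{t\in K}\ip tz\asymp|z|,\qquad
I(z)=\max_{t\in\C}\big(\ip tz-\Lambda(t)\big)\asymp|z|^\beta .
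$$
The second result gives both densities up to constant factors on the whole plane.

\begin{Th}\label{main2}
(i) The density $f$ of $W$ is real-analytic and positive on $\C\setminus\{0\}$, and
$$
f(z)\asymp|z|^{\alpha-2}\quad(0<|z|\leq1),\qquad
f(z)\asymp|z|^{-1/2}e^{-\kappa(z)}\quad(|z|\geq1).
$$
(ii) There is $a_m>0$ such that, as $r\to\infty$,
$$
\max_{|u|=r}\big|\E e^{i\ip uW}\big|=a_mr^{-\alpha}+O(r^{-2\alpha}).
$$
(iii) The density $g$ of $Z$ extends to an entire function of two complex variables, and
$$
g(z)\asymp(1+|z|)^{\beta-2}e^{-I(z)}\qquad(z\in\C).
$$
\end{Th}

An equivalent of $f$ at the origin is given in Theorem~\ref{thdens}. At infinity, the equivalents are as follows.

\begin{Th}\label{main3}
There exist $L>0$, a continuous function $p:\R/L\mathbb Z\to(0,\infty)$ with $\min p<1<\max p$, and a continuous phase $\theta(t)\in\R/L\mathbb Z$, defined for large $|t|$ and satisfying
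\begin{equation}\label{phase}
\theta(c^{\lb}t)-\theta(t)\longrightarrow\log c\quad\text{as }|t|\to\infty,\text{ locally uniformly in }c>0,
\end{equation}
such that the following hold as $|z|\to\infty$, uniformly in the argument of $z$.

(i) Write $z=\nabla\Lambda(t)$. Then
$$
g(z)\sim\frac{p(\theta(t))}{2\pi\sqrt{\det\Lambda''(t)}}\;e^{-I(z)}.
$$

(ii) Write $z=S\,\nabla\Lambda(t)$ with $S>0$ and $t\in\partial K$, and let $R(t)$ be the radius of curvature of $\partial K$ at $t$. Then
$$
f(z)\sim\frac{p\big(\theta(S^{\lb}t)\big)}{|\nabla\Lambda(t)|}\sqrt{\frac{R(t)}{2\pi|z|}}\;e^{-\kappa(z)}.
$$
In particular, there is no ray along which $|z|^{1/2}e^{\kappa(z)}f(z)$ converges.
\end{Th}

We start from the equation $y^{(m-1)}=y^m$, found in \cite{CLP} for the holomorphic series $\E e^{zW}$. Up to normalization, it also governs the real Laplace transform along each spiral $c\mapsto c^{\lb}t$, and $\Lambda(t)$ is the point where the solution explodes. We show that the rescaled solutions fill an invariant surface bounded by a limit cycle. The cycle produces the function $p$, and a bound on its Floquet multipliers gives the smoothness of $\Lambda$.

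The reduction to a surface by counting sign changes is the idea behind the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MS}. The use of compound matrices and of Perron's theorem for this purpose is classical, see \cite{Sc,FO}; we prove what we need. Explosive solutions of equations $y^{(n)}=y^k$ have a long history \cite{KC}, and log-periodic ones were constructed for some pairs $(n,k)$ by Kozlov \cite{Ko} and by Astashova and Vasilev \cite{AV}. The last step is Cram\'er's change of measure, followed by an integration in the manner of Ney and Spitzer \cite{NS}.

\medskip
Section~\ref{secsys} sets up the differential system. Section~\ref{secexp} treats exponential moments, and Section~\ref{secdens} treats regularity and Fourier decay. The limit cycle is constructed in Section~\ref{seccycle}. Section~\ref{sectails} contains a local limit theorem and completes the proofs of Theorems~\ref{main1}--\ref{main3}.

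\section{From the distributional equation to a differential system}\label{secsys}

This section lists the known facts that we use and turns them into a monotone differential system. From now on $n=m-1$, and $c,C$ denote positive constants that may change from line to line, except where $c$ is a scaling parameter.

\subsection{A convolution equation}

We use three facts about $W$ and $Z$.
\begin{itemize}
\item[(F1)] $W\eqlaw\xi^\lambda Z$, where $\xi$ is exponential with mean $1$ and independent of $Z$ (the martingale connection of \cite{CLP}). In particular $\E Z=1/\Gamma(1+\lambda)$.
\item[(F2)] $Z\eqlaw\sum_{k=1}^mV_k^\lambda Z^{(k)}$, where $V_1,\dots,V_m$ are the spacings of $n$ independent uniform points of $[0,1]$, and the $Z^{(k)}$ are independent copies of $Z$, independent of the spacings (Fill and Kapur \cite{FK}).
\item[(F3)] $Z$ has a density \cite{CLP2}, and $\E e^{\varepsilon|W|}<\infty$ for some $\varepsilon>0$ \cite{CLP}.
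\end{itemize}
By (F1) and (F3), $\mathbb P(\xi\geq s)\,\E e^{\varepsilon s^\sigma|Z|}$ is bounded in $s$. Hence
\begin{equation}\label{crude}
\E e^{r|Z|}\leq Ce^{Cr^\alpha}\qquad(r\geq0).
\end{equation}
For $t,u\in\C$ and $s>0$ we may therefore define
$$
M(t,u)=\E e^{\ip tZ+i\ip uZ},\qquad h_{t,u}(s)=M(s^{\lb}t,s^{\lb}u),\qquad h_t=h_{t,0}.
$$
Thus $h_{t,u}(s)$ is the Fourier--Laplace transform of $s^\lambda Z$. By (F2), each function $h=h_{t,u}$ satisfies $h(s)=\E\prod_kh(sV_k)$. Since $(V_1,\dots,V_n)$ has density $n!$ on the simplex, this reads
\begin{equation}\label{conv}
s^nh(s)=n!\,h^{*m}(s)\qquad(s>0),
\end{equation}
where $*$ is convolution on $\R_+$.

\subsection{The differential system}

For a function $a$ on $\R_+$, put
$$
\cL_ka(x)=\int_0^\infty\frac{s^{k-1}}{(k-1)!}e^{-xs}a(s)\,ds,\qquad \cL a=(\cL_1a,\dots,\cL_na).
$$
Let $y_k(x,t)=\cL_kh_t(x)$ and $y=(y_1,\dots,y_n)$. We \emph{define} $\Lambda(t)$ as the abscissa of convergence of these integrals. Jensen's inequality gives $h_t(s)\geq e^{-C|t|s^\sigma}$, so that, with \eqref{crude}, $0\leq\Lambda(t)\leq C|t|^\alpha$. By (F1) and a change of variable, for $c>0$,
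\begin{equation}\label{scal}
y_1(1,t)=\E e^{\ip tW},\qquad y_k(cx,c^{\lb}t)=c^{-k}y_k(x,t),\qquad\Lambda(c^{\lb}t)=c\Lambda(t).
\end{equation}
We have $-\partial_xy_k=ky_{k+1}$, and \eqref{conv} gives $y_m=y_1^m$. Hence, for $\Re x>\Lambda(t)$,
\begin{equation}\label{sys}
-\partial_xy=F(y),\qquad F(y)=\big(y_2,\,2y_3,\,\dots,\,(n-1)y_n,\,ny_1^m\big).
\end{equation}
Equivalently, $(-\partial_x)^ny_1=n!\,y_1^m$.

\begin{Lem}\label{lembounds}
For $t\in\C$, $x>\Lambda(t)$ and $1\leq k\leq m$,
$$
\frac2m\leq(x-\Lambda(t))\,y_1(x,t)\leq e,\qquad y_k(x,t)\asymp(x-\Lambda(t))^{-k}.
$$
\end{Lem}

\pff
Let $T$ have density $e^{-xs}h_t(s)/y_1$, so that $\E T^k=k!\,y_{k+1}/y_1$. Put $b=(n!)^{1/n}$. The identity $y_m=y_1^m$ and its derivative $y_{m+1}=y_1^ny_2$ become
$$
\|T\|_n=by_1,\qquad \E T^m=m\|T\|_n^n\,\E T .
$$
Since $\E T^m\geq\|T\|_n^m$, we get $by_1/m\leq\E T\leq\|T\|_k\leq by_1$ for $1\leq k\leq n$. Therefore $y_k\asymp y_1^k$ for $k\leq m$, and
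\begin{equation}\label{slope}
b/m\leq\partial_x(1/y_1)=y_2/y_1^2\leq b.
\end{equation}
Suppose that $y_1$ stays bounded as $x\downarrow\Lambda(t)$. Then $y$ has a finite limit, and the polynomial system \eqref{sys} continues $y_1$ analytically across $\Lambda(t)$. This contradicts Landau's theorem \cite[Ch.~II, \S5]{Wi}, by which the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. So $1/y_1\to0$, and we integrate \eqref{slope}, using $m/e\leq b\leq m/2$.
\QED

Inequalities between vectors are understood coordinatewise.

\begin{Lem}\label{lemcomp}
Let $\varepsilon>0$ and $\Lambda(t)-\varepsilon<x_1<x_0$. Let $w:[x_1,x_0]\to\R_+^n$ be continuous, with
$$
w(x)\leq y(x_0+\varepsilon,t)+\int_x^{x_0}F(w(x'))\,dx' .
$$
Then $w(x)\leq y(x+\varepsilon,t)$ on $[x_1,x_0]$.
\end{Lem}

\pff
On bounded subsets of $\R_+^n$ one has $F_k(w)-F_k(y)\leq C\sum_j(w_j-y_j)_+$. Apply Gronwall's lemma to $\sum_j(w_j(x)-y_j(x+\varepsilon,t))_+$.
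\QED

\section{Exponential moments}\label{secexp}

We now estimate the Laplace transforms of $W$ and $Z$. By H\"older's inequality the set of real pairs $(x,t)$ where $y_1$ is finite is convex. So $\Lambda$ is convex, hence continuous, and $y$ is real-analytic on $\{x>\Lambda(t)\}$. Let $x^*(t)$ be the solution of $y_1(x,t)=1$, and put
$$
\zeta(t)=y(x^*(t),t),\qquad\Sigma=\text{closure of }\zeta(\C),\qquad G(t)=e^{-\Lambda(t)}\,\E e^{\ip tZ}.
$$
The maps $x^*$ and $\zeta$ are real-analytic. By Lemma~\ref{lembounds}, $2/m\leq x^*-\Lambda\leq e$, and $\Sigma$ is a compact subset of $\cH=\{y\in(0,\infty)^n:y_1=1\}$.

\begin{Th}\label{thexp}
(i) $\E e^{\ip tW}$ is finite exactly when $\Lambda(t)<1$, and then \eqref{lapW} holds. Moreover $\Lambda(t)\asymp|t|^\alpha$.

(ii) There is a continuous function $\cG:\Sigma\to(0,\infty)$ such that $G=\cG\circ\zeta$. In particular $G\asymp1$.
\end{Th}

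To invert the Laplace transform in $x$, we need a bound on vertical lines. Set
$$
\tilde h_t(s)=e^{-\Lambda(t)s}h_t(s)=G(s^{\lb}t).
$$
This function also solves \eqref{conv}.

\begin{Lem}\label{lemvert}
For $t\in\C$, $\Re x>0$ and $k\leq n$, one has $|\cL_k\tilde h_t(x)|\leq C|x|^{-k}$.
\end{Lem}

\pff
We first claim that, for some $\delta>0$,
\begin{equation}\label{gap}
|y_k(x^*(t)\pm i,t)|\leq(1-\delta)\zeta_k(t)\qquad(t\in\C,\ k\leq n).
\end{equation}
The probability measures $e^{-x^*(t)s}h_t(s)\,ds$ all have $n$-th moment $n!$. If \eqref{gap} failed, they would thus have a weak limit point $\nu$ with
$|\int s^{k-1}e^{is}d\nu|=\int s^{k-1}d\nu$ for some $k\leq n$. By Lemma~\ref{lembounds}, $\int e^{-xs}d\nu\asymp1/(1+x)$ for $x\geq0$. Hence $\nu$ has no atom at $0$ and charges every interval $(0,\eta)$. It is then not carried by a coset of $2\pi\mathbb Z$, a contradiction.

Since $y_k(x^*(t)+\varepsilon,t)\geq(1-C\varepsilon)\zeta_k(t)$, the left side of \eqref{gap} is at most $y_k(x^*(t)+\varepsilon,t)$ for some $\varepsilon>0$ independent of $t$. Lemma~\ref{lemcomp}, applied to $w_k(x)=|y_k(x\pm i,t)|$, gives
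$$
|y_k(x\pm i,t)|\leq y_k(x+\varepsilon,t)\leq C\qquad(\Lambda(t)<x\leq x^*(t)).
$$
The bound by $C$ is trivial for $x\geq x^*(t)$. As it is uniform in $t$, the scaling \eqref{scal} yields $|y_k(x+i\omega,t)|\leq C|\omega|^{-k}$ for all $x>\Lambda(t)$ and real $\omega\neq0$. Lemma~\ref{lembounds} also gives $|y_k(x+i\omega,t)|\leq C(x-\Lambda(t))^{-k}$, and the two bounds prove the lemma.
\QED

\pfof{Theorem~\ref{thexp}}
(i) The first assertion is Lemma~\ref{lembounds} at $x=1$, with monotone convergence when $\Lambda(t)=1$. Suppose that $\Lambda(t)=0$ for some $t\neq0$. Then $\Lambda$ vanishes on the spiral $\{c^{\lb}t:c>0\}$, hence on its convex hull, which is $\C$. So $e^{\Re t}\leq\E e^{\ip tW}\leq e$ for all $t$, which is absurd. Continuity and \eqref{scal} now give $\Lambda(t)\asymp|t|^\alpha$.

(ii) By Lemma~\ref{lemvert} and Fourier inversion, for $x>0$,
$$
se^{-xs}\tilde h_t(s)=\frac1{2\pi}\int_\R e^{i\omega s}\cL_2\tilde h_t(x+i\omega)\,d\omega .
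$$
Taking $x=1/s$ shows that $\tilde h_t\leq C$. Taking $x=1$ shows that the family $(\tilde h_t)_{t\in\C}$ is equicontinuous on compact subsets of $(0,\infty)$.

Let $\zeta(t_j)\to q\in\Sigma$. Along a subsequence, $\tilde h_{t_j}$ converges locally uniformly to a function $h$, and $x^*(t_j)-\Lambda(t_j)\to d>0$. By dominated convergence, $h$ solves \eqref{conv}, $\cL h(d)=q$, and $\cL_1h(x)\asymp1/x$. Thus $x\mapsto\cL h(d+x)$ is the solution of \eqref{sys} equal to $q$ at $0$, and it explodes at $-d$. Consequently $d$ and $h$ depend only on $q$. The whole sequence $G(t_j)=\tilde h_{t_j}(1)$ therefore converges to $\cG(q):=h(1)$. This defines a continuous function $\cG$ with $G=\cG\circ\zeta$.

It remains to show that $h>0$. The set $\Omega=\{h>0\}$ is open, and it accumulates at $0$ because $\cL_1h(x)\asymp1/x$. By \eqref{conv}, any sum of $m$ elements of $\Omega$ is in $\Omega$. Given $(a,b)\subset\Omega$, choose $s\in\Omega$ with $ns<b-a$. The intervals $(a,b)+jns$, $j\geq0$, lie in $\Omega$ and cover $(a,\infty)$. Hence $\Omega=(0,\infty)$.
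\QED

\begin{Rem}
It follows that $\E e^{r|W|}<\infty$ if and only if $r<r_0:=\min\{|t|:\Lambda(t)=1\}$. Indeed, if $r<r_0$, then $r|z|\leq\max_j\ip{t_j}z$ for finitely many $t_j$ of modulus less than $r_0$. If $r\geq r_0$, then $r|z|\geq\ip tz$ for some $t$ with $\Lambda(t)=1$.
\end{Rem}

\section{Density and Fourier transform}\label{secdens}

This section contains the parts of Theorem~\ref{main2} that do not concern the tails. We write $g_s(z)=s^{-2\sigma}g(s^{-\lambda}z)$ for the density of $s^\lambda Z$, so that, by (F1),
\begin{equation}\label{mix}
f(z)=\int_0^\infty e^{-s}g_s(z)\,ds .
\end{equation}

\begin{Th}\label{thdens}
(i) One has $|\E e^{i\ip uZ}|\leq Ce^{-c|u|^\alpha}$. The density $g$ is positive on $\R^2$ and extends to an entire function on $\C^2$, with
\begin{equation}\label{gbound}
|g(z+iz')|\leq C\exp\big(-c|z|^\beta+C|z'|^\beta\big)\qquad(z,z'\in\R^2).
\end{equation}
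(ii) The functions $f$ and $f_0=\int_0^\infty g_s\,ds$ are real-analytic and positive on $\C\setminus\{0\}$, and
$$
f=f_0+O(1),\qquad f_0(c^\lambda z)=c^{1-2\sigma}f_0(z)\quad(c>0),\qquad f_0(z)\asymp|z|^{\alpha-2}.
$$
(iii) Assertion (ii) of Theorem~\ref{main2} holds.
\end{Th}

The main estimate is stated with an exponential tilt $t$, for use in Section~\ref{sectails}.

\begin{Lem}\label{lemfour}
For all $t,u\in\C$,
\begin{equation}\label{Mbound}
|M(t,u)|\leq C\exp\big(C|t|^\alpha-c|u|^\alpha\big).
\end{equation}
If $Q\subset\C$ is compact, then, with constants depending on $Q$,
\begin{equation}\label{hbound}
|h_{t,u}(s)|\leq C\exp\big(s\Lambda(t)-cs\min(|u|^2,|u|^\alpha)\big)\qquad(t\in Q,\ u\in\C,\ s>0).
\end{equation}
\end{Lem}

\pff
$\bullet$ We first prove \eqref{hbound} for $0<|u|\leq u_0$, with constants depending on an arbitrary $u_0$. The map $u\mapsto h_{t,u}(s)/h_t(s)$ is the characteristic function of a law with a density. Its modulus is thus less than $1$ for $u\neq0$, and the law has a nondegenerate covariance. By Taylor's formula and compactness,
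$$
h_t(s)-|h_{t,u}(s)|\geq c|u|^2\qquad(1\leq s\leq2,\ t\in Q,\ |u|\leq u_0).
$$
Let $x_0=1+\max_Q\Lambda$. Since $|h_{t,u}|\leq h_t$ everywhere, we obtain
$\cL|h_{t,u}|(x_0)\leq y(x_0+\varepsilon,t)$ with $\varepsilon=c'|u|^2$, for some $c'>0$.

The truncated function $a=|h_{t,u}|\mathbf 1_{(0,N]}$ satisfies $s^na\leq n!\,a^{*m}$, so $\cL_ma\leq(\cL_1a)^m<\infty$ on all of $\R$. Apply Lemma~\ref{lemcomp} to $w=\cL a$ and let $N\to\infty$. This gives
\begin{equation}\label{L1}
\int_0^\infty e^{\varepsilon s/2}e^{-\Lambda(t)s}|h_{t,u}(s)|\,ds\leq y_1(\Lambda(t)+\varepsilon/2,t)\leq C/\varepsilon .
\end{equation}
By Theorem~\ref{thexp} we also have $e^{-\Lambda(t)s}|h_{t,u}(s)|\leq C$. In the convolution \eqref{conv}, use this last bound for the factor with the smallest argument. The other $n$ arguments add up to at least $s/2$, so \eqref{L1} yields
$$
s^ne^{-\Lambda(t)s}|h_{t,u}(s)|\leq Ce^{-\varepsilon s/4}\varepsilon^{-n}.
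$$
This proves \eqref{hbound} when $\varepsilon s\geq1$. When $\varepsilon s\leq1$, the bound by $C$ suffices.

$\bullet$ The case $t=0$, $|u|=1$ gives $|M(0,u)|\leq Ce^{-c|u|^\alpha}$ for all $u$. Now consider the holomorphic function $\eta\mapsto\E e^{\eta\ip tZ+i\ip uZ}$ on the half-disc $|\eta|\leq2$, $\Re\eta\geq0$. By \eqref{crude} it is bounded by $Ce^{C|t|^\alpha}$. At a point $\eta=iv$ of the diameter it equals $M(0,u+vt)$, which is bounded by $Ce^{C|t|^\alpha-c|u|^\alpha}$. The two-constants theorem at $\eta=1$ proves \eqref{Mbound}.

Finally, \eqref{Mbound} gives $|h_{t,u}(s)|\leq C\exp(Cs|t|^\alpha-cs|u|^\alpha)$. This implies \eqref{hbound} for $|u|\geq u_0$ once $u_0$ is large enough in terms of $Q$.
\QED

\pfof{Theorem~\ref{thdens}}
(i) View $t,u$ as vectors of $\R^2$, so that $M$ is an entire function of $t+iu\in\C^2$. By \eqref{Mbound}, Fourier inversion defines an entire extension of $g$, and the contour may be shifted: for every $t$,
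$$
g(z+iz')=\frac1{4\pi^2}\int_{\R^2}M(t,u)\,e^{-(t+iu)\cdot(z+iz')}\,du .
$$
The integrand is at most $C\exp(C|t|^\alpha-t\cdot z-c|u|^\alpha+u\cdot z')$ in modulus. Since $\alpha$ and $\beta$ are conjugate exponents, integrating in $u$ and optimizing in $t$ gives \eqref{gbound}.

Being analytic, $g$ is positive almost everywhere. By (F2) it equals $\E[g_{V_1}*\dots*g_{V_m}]$ almost everywhere, the convolution now being on $\R^2$. The latter function is positive everywhere, and lower semicontinuous by Fatou's lemma. The continuous function $g$ therefore dominates it everywhere.

(ii) Multiplication by $s^{-\lambda}$ is a similarity of $\R^2$. So, for some $\delta>0$, \eqref{gbound} gives
\begin{equation}\label{gs}
|g_s(z+iz')|\leq Cs^{-2\sigma}\exp\big(-cs^{-\sigma\beta}|z|^\beta\big)\qquad(|z'|<\delta|z|).
\end{equation}
As $2\sigma>1$, the integrals defining $f$ and $f_0$ converge locally uniformly on this complex neighbourhood of $\R^2\setminus\{0\}$. Both functions are thus analytic, and they are positive by (i). Since $1<2\sigma<2$,
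$$
0\leq f_0-f\leq C\int_0^\infty(1-e^{-s})s^{-2\sigma}ds<\infty .
$$
The scaling relation is a change of variable, and it implies $f_0(z)\asymp|z|^{\alpha-2}$.

(iii) Put $\varphi_0(u)=\int_0^\infty h_{0,u}(s)\,ds$ for $u\neq0$. Since $|h_{0,u}(s)|\leq Ce^{-cs|u|^\alpha}$ and $1-e^{-s}\leq s$,
$$
\E e^{i\ip uW}=\int_0^\infty e^{-s}h_{0,u}(s)\,ds=\varphi_0(u)+O(|u|^{-2\alpha}).
$$
From $\varphi_0(c^{\lb}u)=\varphi_0(u)/c$ we get $\max_{|u|=r}|\varphi_0(u)|=a_mr^{-\alpha}$ for a constant $a_m$. It is nonzero, because Fubini's theorem, which applies as $\alpha<2$, gives
$$
\int_{\R^2}\varphi_0(u)e^{-|u|^2/2}du=2\pi\int_0^\infty\E e^{-s^{2\sigma}|Z|^2/2}\,ds>0 .
$$
\QED

\section{A limit cycle}\label{seccycle}

We turn to the behaviour of $\zeta(t)$ for large $|t|$. The aim of the section is the following statement.

\begin{Th}\label{thcycle}
(i) The function $\Lambda$ is $C^\infty$ on $\C\setminus\{0\}$.

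(ii) As $s\to\infty$, $G\big(s^{\lb}(t+v/\sqrt s)\big)/G(s^{\lb}t)\to1$, locally uniformly in $t\neq0$ and $v\in\C$.

(iii) There are $L$, $p$ and $\theta$ with the properties listed in the first sentence of Theorem~\ref{main3}, such that $G(t)\sim p(\theta(t))$ as $|t|\to\infty$.
\end{Th}

Let $\Psi_r$ be the local flow of $F$, so that $\Psi_ry(x,t)=y(x-r,t)$. Let $\Delta_\rho$ be the diagonal matrix with entries $e^{k\rho}$, $1\leq k\leq n$. Then $F(\Delta_\rho y)=e^\rho\Delta_\rho F(y)$. For $q\in\cH$, follow $\Psi_rq$ until its first coordinate equals $e^\rho$, and set $\Phi_\rho q=\Delta_{-\rho}\Psi_rq$. Differentiating, one finds that $dr/d\rho=e^{-\rho}/(\Phi_\rho q)_2$, and that $\Phi$ is the local flow on $\cH$ of the smooth field
$$
\cV_k(q)=k\Big(\frac{q_{k+1}}{q_2}-q_k\Big),\qquad 1\leq k\leq n,\quad q_{n+1}:=1 .
$$
Its only zero is $(1,\dots,1)=\zeta(0)$. By \eqref{scal} and Lemma~\ref{lembounds},
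\begin{equation}\label{conj}
\Phi_\rho\zeta(t)=\zeta(e^{\lb\rho}t),\qquad
\Lambda(t)=x^*(t)-\int_0^\infty\frac{e^{-\rho}\,d\rho}{\zeta_2(e^{\lb\rho}t)} .
\end{equation}
In particular $\Sigma$ is invariant under $\Phi$. We denote by $\cM$ the closure of $\{y(x,t):t\in\C,\ x>\Lambda(t)\}$. It contains $\Psi_r\Sigma$ for all $r<2/m$.

\subsection{Sign changes}

Let $\cC$ be the set of vectors of $\R^n$ whose coordinates change sign at most twice, zeros being discarded. It is closed and stable under multiplication by real scalars. An element of $\bigwedge^3\R^n$ is called nonnegative (or positive) if its coordinates on the $e_i\wedge e_j\wedge e_k$, $i<j<k$, are.

Given $v\in\cC$, split $\{1,\dots,n\}$ into three consecutive nonempty blocks on each of which $v$ does not change sign. Let $w_j$ be the restriction of $(|v_k|)_k$ to the $j$-th block, or the indicator of that block if the restriction is zero. Then $v$ is a combination of $w_1,w_2,w_3$, so
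\begin{equation}\label{omega}
\omega=w_1\wedge w_2\wedge w_3\ \text{ is nonzero and nonnegative, and }\ v\wedge\omega=0 .
\end{equation}

\begin{Lem}\label{lemtp}
Let $A(r)$ be a continuous $n\times n$ matrix whose entries are positive in positions $(k,k+1)$ and $(n,1)$, and zero elsewhere. Let $U$ be the solution operator of $v'=Av$ between two times $r_0<r_1$. Then $U$ and $\bigwedge^3U$ have positive entries. If $v\in\cC\setminus\{0\}$, then $Uv\in\cC$, and $Uv$ has at most two zero coordinates.
\end{Lem}

\pff
The matrix $A$ is nonnegative and its graph is a fixed cycle, so the Picard series of $U$ has positive entries. The matrix $\bigwedge^3U$ solves the linear system in which $A$ acts on $\bigwedge^3\R^n$ as a derivation. This action is nonnegative, because $e_n\wedge e_j\wedge e_k=e_j\wedge e_k\wedge e_n$. Its graph describes three particles on a cycle, each of which may step in a fixed direction to a vacant site. That graph is strongly connected, so $\bigwedge^3U$ is positive too.

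Take $\omega$ as in \eqref{omega}, and put $\hat v=Uv\neq0$ and $\hat\omega=(\bigwedge^3U)\omega$. Then $\hat\omega$ is positive and $\hat v\wedge\hat\omega=0$. In other words, for every $J=\{k_1<k_2<k_3<k_4\}$,
$$
\sum_{j=1}^4(-1)^j\,\hat v_{k_j}\,\hat\omega_{J\setminus\{k_j\}}=0 .
$$
So four coordinates of $\hat v$ cannot alternate in sign, and if three of them vanished, all would.
\QED

The lemma applies to the difference of two positive trajectories of $F$, and to the variational equation along one of them. The next lemma is the place where the choice of $\lambda$ among the roots of \eqref{poly} matters.

\begin{Lem}\label{lemplane}
(i) The difference of any two points of $\cM$ belongs to $\cC$.

(ii) The map $\zeta$ is injective, and $\Pi(q)=(q_2,q_3)$ is bi-Lipschitz on $\Sigma$.
\end{Lem}

\pff
We first check that
\begin{equation}\label{arg}
\sum_{k=1}^n\arg(\lambda+k)=2\pi .
\end{equation}
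In the first quadrant, $\prod_k|z+k|$ increases strictly with $\Re z$ and with $\Im z$. Its level set at height $m!$ thus contains an arc from $1$ to $\lambda$ along which $\Re z$ decreases strictly. On this arc, $\sum_k\arg(z+k)$ varies continuously from $0$ to a positive multiple of $2\pi$. If that multiple exceeded $2\pi$, the value $2\pi$ would be taken at a nonreal root of \eqref{poly} with real part larger than $\sigma$. This proves \eqref{arg}.

As $t\to0$, we have $y_k(1,t)=1+\ip t{b_k}+O(|t|^2)$, where
$$
b_k=\frac{\Gamma(k+\lambda)}{\Gamma(k)}\,\E Z=\prod_{1\leq j<k}\Big(1+\frac\lambda j\Big).
$$
By \eqref{arg}, the arguments of $b_1,\dots,b_n$ increase within $[0,2\pi)$. Hence $(\ip u{b_k})_k\in\cC$ for every $u\in\C$.

Let $x>\Lambda(t)$, $x'>\Lambda(t')$, and $v(a)=y(x+a,t)-y(x'+a,t')$ for $a\geq0$. By \eqref{scal}, and since $2\sigma>1$, we have $a^kv_k(a)=\ip{t-t'}{a^{-\lambda}b_k}+O(1/a)$ as $a\to\infty$. Along the sequence $a=e^{2\pi j/\tau}$, this gives
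\begin{equation}\label{limv}
a^{k+\sigma}v_k(a)\longrightarrow\ip{t-t'}{b_k}.
\end{equation}
If none of these limits is zero, then $v(a)\in\cC$ for some $a>0$, and $v(0)\in\cC$ by Lemma~\ref{lemtp}. Such pairs $(t,t')$ are dense and $\cC$ is closed, so (i) follows.

If $\zeta(t)=\zeta(t')$, take $x=x^*(t)$ and $x'=x^*(t')$. Then $v\equiv0$, and \eqref{limv} forces $t=t'$, because $b_1,b_2$ span the plane.

Finally, for $q,q'\in\Sigma$ we have $q-q'=U(q,q')v$, where $v=\Psi_{-1}q-\Psi_{-1}q'\in\cC$, and $U(q,q')$ is as in Lemma~\ref{lemtp} and depends continuously on $(q,q')$. For a unit vector $v\in\cC$, the first three coordinates of $U(q,q')v$ are not all zero. By compactness their norm is at least $c|U(q,q')v|$. Since $q_1=q'_1$, we get $|\Pi q-\Pi q'|\geq c|q-q'|$.
\QED

\subsection{The cycle and its multipliers}

\begin{Lem}\label{lemPB}
The flow $\Phi$ has a nonconstant periodic orbit $\cO\subset\Sigma\setminus\zeta(\C)$ such that the distance from $\zeta(t)$ to $\cO$ tends to $0$ as $|t|\to\infty$.
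\end{Lem}

\pff
By Lemma~\ref{lemplane}, $\Pi$ carries $\cV$ to a Lipschitz field on $\Pi\Sigma$. Extend it to a Lipschitz field on the plane. Then $\Pi$ conjugates the flow on $\Sigma$ to the restriction of a planar flow to a compact invariant set.

The map $\Pi\circ\zeta:\C\to\R^2$ is continuous and injective, hence open by invariance of domain. So no point of $\zeta(\C)$ is a limit point of $\zeta(t)$ as $|t|\to\infty$. By \eqref{conj}, for $t\neq0$ the $\omega$-limit set of $\zeta(t)$ is disjoint from $\zeta(\C)$, and thus contains no equilibrium. By the Poincar\'e--Bendixson theorem \cite[Ch.~VII]{Ha}, it is a periodic orbit $\cO_t$.

The projected orbit of $\zeta(t)$ crosses a short transversal to $\Pi\cO_t$ along a strictly monotone sequence that converges to $\Pi\cO_t$. For $t'$ near $t$, the projected orbit of $\zeta(t')$ crosses the transversal, within a bounded time, between two fixed terms of this sequence. The return map is increasing, so all its later crossings are trapped between the corresponding later terms. Hence $\cO_{t'}=\cO_t$, and the convergence is uniform for $t'$ near $t$. The unit circle is connected and compact, so the lemma follows from \eqref{conj}.
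\QED

Fix $q\in\cO$, write $\gamma(\rho)=\Phi_\rho q$, and let $L$ be the least period of $\gamma$.

\begin{Lem}\label{lemfloq}
All eigenvalues of $D\Phi_L(q)$ have modulus at most $1$.
\end{Lem}

\pff
Let $\ell>0$ be such that $\Psi_\ell q=\Delta_Lq$, and put $B=\Delta_{-L}D\Psi_\ell(q)$. Then $BF(q)=e^LF(q)$. By the definition of $\Phi$, the maps $D\Phi_L(q)$ and $B$ agree modulo $F(q)$ on the hyperplane $\{v_1=0\}$. So $D\Phi_L(q)$ is conjugate to the map induced by $B$ on $\R^n/\R F(q)$.

Order the eigenvalues $\mu_1,\dots,\mu_n$ of $B$ by decreasing modulus. By Lemma~\ref{lemtp}, Perron's theorem applies to $B$ and to $\bigwedge^3B$. As $F(q)$ is positive, it gives $\mu_1=e^L>|\mu_2|$ and $|\mu_3|>|\mu_4|$. We must show that $|\mu_2|\leq1$.

$\bullet$ Let $E'$ be the real spectral subspace of $\mu_4,\dots,\mu_n$. We claim that $E'\cap\cC=\{0\}$. If $v\neq0$ lay in this intersection, the element $\omega$ of \eqref{omega} would belong to $E'\wedge\bigwedge^2\R^n$. On this invariant space, $\bigwedge^3B$ has spectral radius $|\mu_1\mu_2\mu_4|$. But $\omega$ is nonzero and nonnegative, so its iterates grow like $|\mu_1\mu_2\mu_3|^j$, a contradiction.

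$\bullet$ Take a small piece of hyperplane of $\cH$ through $q$, transverse to $\cV(q)$. The orbit of $\zeta(1)$ meets it at successive points $q_j\to q$, with $d_j=q_j-q\neq0$. We have
$$
d_{j+1}=\bar Bd_j+o(|d_j|),
$$
where $\bar B$ is the differential of the return map. It is identified with the map induced by $B$ modulo the invariant plane spanned by $F(q)$ and $\cV(q)$.

Let $d_j^+$ be the spectral component of $d_j$ for the eigenvalues of $\bar B$ of modulus greater than $1$, and use a norm in which $\bar B$ strictly expands this component. If $|d_j^+|\geq c|d_j|$ for all large $j$, then $|d_j^+|$ would eventually increase, which is impossible. So, along a subsequence, $d_j/|d_j|$ converges to a unit vector $v$ with $v^+=0$.

For $a,b\in\R$ and large $j$, the point $q_j'=\Psi_{a|d_j|}\gamma(b|d_j|)$ belongs to $\cM$. Along the subsequence, $(q_j-q'_j)/|d_j|\to v-aF(q)-b\cV(q)$. By Lemma~\ref{lemplane}(i), the three-dimensional space $E$ spanned by $F(q)$, $\cV(q)$ and $v$ is therefore contained in $\cC$.

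$\bullet$ Let $E''$ be the spectral subspace of $B$ for the eigenvalues of modulus at most $1$. Since $D\Phi_L(q)\cV(q)=\cV(q)$ and $v^+=0$, we have $E\subset\R F(q)\oplus E''$. Hence $E\cap E''$ has dimension $2$. If $|\mu_2|>1$, then $E'\cap E''$ has codimension at most $1$ in $E''$, so $E\cap E'\neq\{0\}$. This contradicts $E'\cap\cC=\{0\}$.
\QED

\pfof{Theorem~\ref{thcycle}}
Put $\zeta^\rho(t)=\zeta(e^{\lb\rho}t)=\Phi_\rho\zeta(t)$, and let $t$ range over a compact subset of $\C\setminus\{0\}$. We claim that, for all $j\geq1$ and $\eta>0$,
\begin{equation}\label{subexp}
|D_t^j\zeta^\rho(t)|\leq C_{j,\eta}\,e^{\eta\rho}\qquad(\rho\geq0).
\end{equation}
By Lemma~\ref{lemfloq}, if $\rho_0$ is a large multiple of $L$, then $\|D\Phi_{\rho_0}\|<e^{\eta\rho_0}$ on $\cO$, hence on a neighbourhood of $\cO$. By Lemma~\ref{lemPB}, our orbits stay in this neighbourhood after a bounded time. The solution operator of the variational equation along them, between times $0\leq\rho'\leq\rho$, therefore has norm at most $C_\eta e^{\eta(\rho-\rho')}$. This proves \eqref{subexp} for $j=1$. For $j\geq2$, $D_t^j\zeta^\rho$ solves the same equation with a source term that is a polynomial, with bounded coefficients, in the derivatives of lower order. As $\eta$ is arbitrary, \eqref{subexp} follows by induction and variation of constants.

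(i) By \eqref{subexp}, and since $\zeta_2$ is bounded below, the integral in \eqref{conj} may be differentiated any number of times.

(ii) With $\rho=\log s$, \eqref{subexp} gives $|\zeta^\rho(t+v/\sqrt s)-\zeta^\rho(t)|=O(s^{-1/4})$. It remains to note that $\log\cG$ is uniformly continuous on $\Sigma$.

(iii) Let $\Theta$ be a continuous map from a tubular neighbourhood of $\cO$ to $\R/L\mathbb Z$ such that $\Theta(\gamma(\rho))=\rho$. Put $\theta=\Theta\circ\zeta$ and $p=\cG\circ\gamma$. Lemma~\ref{lemPB} and \eqref{conj} give \eqref{phase} and $G(t)\sim p(\theta(t))$.

If $\zeta(t_j)\to q$, then $\tilde h_{t_j}(s)=\cG(\Phi_{\log s}\zeta(t_j))\to p(\log s)$. So $h(s)=p(\log s)$ is the function attached to $q$ in the proof of Theorem~\ref{thexp}. In particular
\begin{equation}\label{peq}
p(\rho)=\E\prod_{k=1}^mp(\rho+\log V_k).
\end{equation}
If $p$ were constant, it would equal $1$, and $q=\cL h(d)=(d^{-k})_k$ would be the equilibrium $(1,\dots,1)$. So $p$ is not constant. Evaluating \eqref{peq} at its extrema gives $\max p<(\max p)^m$ and $\min p>(\min p)^m$, that is, $\min p<1<\max p$.
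\QED

\section{Tails}\label{sectails}

We finish with a local limit theorem for the tilted laws of $s^\lambda Z$, from which both tails follow. Define the probability densities
\begin{equation}\label{tilt}
g_{s,t}(z)=\frac{e^{\ip tz}g_s(z)}{h_t(s)}=\frac{e^{\ip tz-s\Lambda(t)}g_s(z)}{G(s^{\lb}t)} .
\end{equation}

\begin{Lem}\label{lemllt}
For $t\neq0$ the matrix $\Lambda''(t)$ is positive definite. Let $\mathfrak n_t$ be the centred Gaussian density with this covariance, and let $Q\subset\C\setminus\{0\}$ be compact. Then $g_{s,t}\leq C/s$ for $s\geq1$ and $t\in Q$, and
$$
\sup_{t\in Q}\,\sup_{z\in\C}\,\big|s\,g_{s,t}\big(s\nabla\Lambda(t)+\sqrt s\,z\big)-\mathfrak n_t(z)\big|\longrightarrow0\qquad(s\to\infty).
$$
\end{Lem}

\pff
Let $Y$ have density $g_{s,t}$, and put $Y'=(Y-s\nabla\Lambda(t))/\sqrt s$. For $v\in\C$,
$$
\E e^{\ip v{Y'}}=\frac{G(s^{\lb}(t+v/\sqrt s))}{G(s^{\lb}t)}
\exp\Big(s\Lambda(t+v/\sqrt s)-s\Lambda(t)-\sqrt s\,\ip v{\nabla\Lambda(t)}\Big).
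$$
Let $s\to\infty$ and $t\to t_0\in Q$. By Theorem~\ref{thcycle}, this tends to $\exp(\frac12\ip v{\Lambda''(t_0)v})$. So $Y'$ converges in law to a centred Gaussian vector with covariance $\Lambda''(t_0)$. By \eqref{hbound} and $G\asymp1$,
$$
\big|\E e^{i\ip u{Y'}}\big|\leq C\exp\big(-c\min(|u|^2,\,s^{1-\alpha/2}|u|^\alpha)\big).
$$
In the limit, $\exp(-\frac12\ip u{\Lambda''(t_0)u})\leq Ce^{-c|u|^2}$ for all $u$, so $\Lambda''(t_0)$ is positive definite. For $s\geq1$ the displayed bound is dominated by a fixed integrable function. Fourier inversion gives the bound on $g_{s,t}$, and dominated convergence gives the uniform convergence of the densities.
\QED

\pfof{Theorem~\ref{main1}}
Combine \eqref{scal}, Theorem~\ref{thexp}, Theorem~\ref{thcycle}(i) and Lemma~\ref{lemllt}.
\QED

The function $\Lambda$ is now known to be strictly convex, superlinear and differentiable, with $\nabla\Lambda(0)=0$. So $\nabla\Lambda$ is a homeomorphism of $\C$, and every $z\neq0$ has a unique representation of each of the two forms used in Theorem~\ref{main3}. Differentiating \eqref{scal} gives
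\begin{equation}\label{scal2}
\nabla\Lambda(s^{\lb}t)=s^{1-\lambda}\nabla\Lambda(t),\qquad\det\Lambda''(s^{\lb}t)=s^{2-4\sigma}\det\Lambda''(t).
\end{equation}

\pfof{Theorem~\ref{main3}}
Take $L,p,\theta$ from Theorem~\ref{thcycle}(iii).

(i) Write $t=s^{\lb}t_0$ with $|t_0|=1$, so that $s\to\infty$ as $|z|\to\infty$. By \eqref{scal2}, $s^\lambda z=s\nabla\Lambda(t_0)$. Also $I(z)=\ip tz-\Lambda(t)=\ip{t_0}{s^\lambda z}-s\Lambda(t_0)$. Hence, by \eqref{tilt} and Lemma~\ref{lemllt},
\begin{equation}\label{gasym}
g(z)=s^{2\sigma}g_s(s^\lambda z)=s^{2\sigma}G(t)e^{-I(z)}g_{s,t_0}\big(s\nabla\Lambda(t_0)\big)
\sim\frac{s^{2\sigma-1}G(t)\,e^{-I(z)}}{2\pi\sqrt{\det\Lambda''(t_0)}} .
\end{equation}
By \eqref{scal2}, this is the announced formula.

(ii) Put $w=\nabla\Lambda(t)$, so that $z=Sw$, $|w|\asymp1$, $\Lambda(t)=1$ and $\kappa(z)=\ip tz$. By \eqref{mix} and \eqref{tilt},
\begin{equation}\label{fint}
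e^{\kappa(z)}f(z)=\int_0^\infty e^{\ip tz-s}g_s(z)\,ds=\int_0^\infty G(s^{\lb}t)\,g_{s,t}(Sw)\,ds .
\end{equation}
By \eqref{gs}, the range $s\leq1$ contributes $O(e^{-c|z|^\beta})$.

For $s\geq1$ and small $v$, Lemma~\ref{lemllt} gives $g_s(z)\leq Cs^{-1}e^{s\Lambda(t+v)-\ip{t+v}z}$. The integrand in \eqref{fint} is thus at most $Cs^{-1}\exp\big((s-S)\ip vw+Cs|v|^2\big)$. Choose $v=\pm w/\sqrt S$, with the sign of $S-s$. For large $S$, the integrand is then at most
\begin{equation}\label{dom}
Cs^{-1}\exp\big(-c|s-S|/\sqrt S\big).
\end{equation}
So the range $1\leq s\leq S/2$ contributes $o(S^{-1/2})$.

In the remaining range, put $s=S+a\sqrt S$. For bounded $a$ and uniformly in $t\in\partial K$, Lemma~\ref{lemllt} gives $Sg_{s,t}(Sw)=\mathfrak n_t(-aw)+o(1)$. Moreover $G(s^{\lb}t)/G(S^{\lb}t)\to1$, by \eqref{conj} and the uniform continuity of $\log\cG$. With the domination \eqref{dom}, we obtain
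$$
e^{\kappa(z)}f(z)\sim\frac{G(S^{\lb}t)}{\sqrt S}\int_\R\mathfrak n_t(aw)\,da
=\frac{G(S^{\lb}t)}{\sqrt{2\pi S\det\Lambda''(t)\,\ip w{\Lambda''(t)^{-1}w}}} .
$$
In dimension two,
$$
\det\Lambda''(t)\,\ip w{\Lambda''(t)^{-1}w}=\ip{iw}{\Lambda''(t)\,iw}=|w|^3/R(t),
$$
by the formula for the curvature of a level curve. Since $S=|z|/|w|$, the equivalent follows.

Along a ray, $t$ is fixed and $S\to\infty$. By \eqref{phase}, the limit points of $p(\theta(S^{\lb}t))$ fill the interval $[\min p,\max p]$, which is not a point.
\QED

\pfof{Theorem~\ref{main2}}
Theorem~\ref{thdens} gives (ii), the analyticity and positivity of both densities, and the estimate of $f$ near $0$. For large $|z|$, the estimates follow from Theorem~\ref{main3}(ii) and from \eqref{gasym}, in which $|z|\asymp s^{1-\sigma}$ and hence $s^{2\sigma-1}\asymp|z|^{\beta-2}$. On the remaining compact sets they follow from continuity and positivity.
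\QED

\begin{Rem}
We have no closed form for $\Lambda$ or $p$, although Lemma~\ref{lembounds} locates $\Lambda(t)$ to within $e/y_1(x,t)$ as one integrates \eqref{sys}. Also, Lemma~\ref{lemfloq} does not assert that the cycle is hyperbolic. If it is, the classical theorem on asymptotic phase allows one to choose $\theta$ so that the limit \eqref{phase} is an identity. We have not proved hyperbolicity, and no result above depends on it.
\end{Rem}

\end{document}
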